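\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\A{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\X{{\mathfrak X}}
\def\fm{{\mathfrak m}}
\def\SO{\mathrm{SO}}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\CH{\mathrm{CH}}
\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\om{\omega}
\def\Om{\Omega}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Arakelov theory of Schubert varieties}
\author{Claude}
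\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the natural arithmetic Chern numbers of every Schubert variety in the flag scheme of a simple Chevalley group are rational, and give a formula for them. The odd primes in their denominators are exactly those smaller than the Coxeter number. We also construct canonical arithmetic Schubert classes and prove a Chevalley formula for them. Two natural strengthenings are false: the Kaiser--K\"ohler bound on prime powers does not extend to Schubert varieties, and rationality does not extend to Richardson varieties.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\noindent
Let $G$ be a simply connected Chevalley group whose root system is irreducible, with Coxeter number $h$, and let $\X=G/B$ be its flag scheme over $\Z$. A monomial in the arithmetic Chern classes of homogeneous hermitian bundles on $\X$ can be evaluated on any cycle of the appropriate dimension, and the result is a real number. For $\X=\SO_{2n}/B$, Tamvakis \cite[Thm.\ 2]{T6} proved that the numbers obtained from the tautological line bundles and the cycle $\X$ itself are rational. He treated types A and C in \cite{T2,T5}. For arbitrary $G$, the same statement follows by polarization from the height formula of Kaiser and K\"ohler \cite{KK}. These authors showed that the prime powers dividing the denominator of twice the height of $G/P$ are at most $2h-2$. They conjectured the bound $h-1$, which is verified for several families in \cite{T3}.

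These results concern the fundamental cycle of a homogeneous space. Here we replace it by an arbitrary Schubert variety $\X_w$. Set
\[
M=\lcm(1,2,\ldots,h-1).
\]
Our main result, Theorem \ref{mainthm}, computes the arithmetic Chern numbers of $\X_w$ and shows that they lie in $\frac12 M^{-\ell(w)}\Z$. It holds in every Lie type, for singular as well as smooth $\X_w$, and for vector bundles of any rank. Theorem \ref{sharp} shows that the set of primes is optimal: \emph{the arithmetic Chern numbers of the Schubert varieties in $\X$ generate the ring $\Z[1/(2M)]$}. For $\SO_{2n}/B$ this ring is $\Z[1/(2n-3)!]$. Theorem \ref{ring} gives an arithmetic Schubert calculus with coefficients in $\Z[1/M]$. Its basis consists of the Schubert varieties themselves, equipped with canonical Green currents, whereas \cite{Ma,T2,T4,T5,T6} work with polynomials in arithmetic Chern classes.

One might hope for more in two directions, and we disprove both. For each prime $p\geq 5$, there is a Schubert variety in $\SL_{p+3}/B$ whose height has $p^2$ in its denominator (Theorem \ref{psquare}). Thus even the bound $2h-2$ fails for Schubert varieties. Moreover, a Richardson variety in $\SO_6/B$ has an arithmetic Chern number in $2\zeta(3)+\Q$ (Theorem \ref{zeta}). We do not determine the optimal exponent of each prime in Theorem \ref{mainthm}, but Example \ref{linear} shows that it can grow linearly with $\ell(w)$.

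The proof lifts the divided differences of \cite{BGG,D1} to operators on invariant differential forms, and pairs each of them with a second operator which has a logarithmic kernel. Both are governed by representations of $\SL_2$ over $\Z$. The link with heights is a known product formula for extremal weight coordinates on a Schubert cell; see Lu \cite[\S 2]{Lu}, who also credits Pickrell. Our treatment of vector bundles starts from the formula of Bott and Chern \cite{BC,T1}. Related computations appear in \cite{T2} and in Mourougane's work \cite{Mo} on projective bundles.

Notation is fixed in \S\ref{prelims}. The two operators are studied in \S\ref{ops}, and Bott--Chern forms in \S\ref{hvb}. Section \ref{ait} contains the general theorems, and \S\ref{limits} the counterexamples.

\section{Preliminary definitions}
\label{prelims}

\subsection{Flag schemes and Schubert varieties}
\label{flags}
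Fix a split maximal torus $T\subset B$, with Weyl group $W$. The roots of $B$ are called positive, and $\rho$ is half their sum. For a positive root $\be$, the height $\pair{\rho}{\be^\vee}$ of its coroot is at most $h-1$. Choose a Chevalley basis with root vectors $e_\be$, and let $K\subset G(\C)$ be the associated maximal compact subgroup. We write $T_c=K\cap T(\C)$ and $X=\X(\C)=K/T_c$. Each simple root $\al$ determines subgroups $\SL_2\subset G$ and $\SU(2)\subset K$, and a $\PP^1$-bundle $\pi_\al:\X\to G/P_\al$.

Let $\mathsf E$ be a $B$-module with a finite $\Z$-basis of weight vectors. Declaring this basis orthonormal defines a $K$-invariant metric on $E=G\times^B\mathsf E$. We call such a hermitian bundle $\ov E$ \emph{normalized}. Some normalization is needed for rationality, since rescaling a metric introduces logarithms. The tautological bundles in \cite{T2,T5,T6} are normalized. For a weight $\la$, let $\ov L_\la$ be the normalized line bundle attached to the character $-\la$, and set
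\[
\wh\la=\wh c_1(\ov L_\la),\qquad \om_\la=c_1(\ov L_\la).
\]

For $w\in W$, the Schubert variety $\X_w$ is the reduced closure of $BwB/B$ in $\X$. It has relative dimension $\ell(w)$ over $\Z$, and we put $X_w=\X_w(\C)$. The classes $[\X_w]$ form a basis of $\CH(\X)$. By \cite{D1,D2}, this ring is generated by divisors once the torsion primes of $G$ are inverted. There are no torsion primes in types A and C. They are $2$ in types $\mathrm B_{\geq3}$, $\mathrm D_{\geq4}$, $\mathrm G_2$; $2,3$ in types $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_7$; and $2,3,5$ in type $\mathrm E_8$. In particular, they all divide $M$.

For dominant $\la$, let $V_\la$ be the Weyl module over $\Z$, and let $v_{w\la}$ generate its weight space of weight $w\la$. Give $V_\la\otimes\C$ the $K$-invariant metric in which these vectors have length one. The coordinate dual to $v_{w\la}$ is a section $\xi_{w,\la}$ of $L_\la$, with
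\[
\|\xi_{w,\la}\|(kT_c)=|\pair{kv_\la}{v_{w\la}}|.
\]
Writing $\lessdot$ for the covering relation in the Bruhat order, we have
\begin{equation}
\label{chev}
\dv(\xi_{w,\la}|_{\X_w})=\sum_{\be>0,\ ws_\be\lessdot w}\pair{\la}{\be^\vee}\,\X_{ws_\be}.
\end{equation}
Over $\Q$ this is Chevalley's formula \cite{C}. There are no vertical components. Indeed, the fibers of $\X_w$ are irreducible, being images of Bott--Samelson varieties \cite[II.13]{Ja}, and $\xi_{w,\la}$ generates $L_\la$ along the $\Z$-point $wB$.

\subsection{Invariant forms}
\label{forms}
Write the Maurer--Cartan form of $K$ as
\[
k^{-1}dk=\theta_0+\sum_{\be>0}(\theta_\be\, e_{-\be}-\ov\theta_\be\, e_\be),
\]
where $\theta_0$ takes values in the Lie algebra of $T_c$. The $K$-invariant forms of type $(j,j)$ on $X$ are spanned by the monomials
\[
\Bigl(\frac{i}{2\pi}\Bigr)^j\theta_{\be_1}\wedge\ov\theta_{\gamma_1}\wedge\cdots\wedge\theta_{\be_j}\wedge\ov\theta_{\gamma_j},
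\qquad \be_1+\cdots+\be_j=\gamma_1+\cdots+\gamma_j.
\]
Let $I$ be the $\Z$-span of these monomials for all $j$, and let $\A$ be the subring of real forms in $I$. The structure constants of a Chevalley basis are integers, so $dd^c=\frac{i}{2\pi}\partial\ov\partial$ preserves $\A$. Complex conjugation $F_\infty$ interchanges $\theta_\be$ and $\ov\theta_\be$. Hence it acts on the $(j,j)$-forms in $\A$ by $(-1)^j$, as required in \cite{GS1}.

Set $\Om_\be=\frac{i}{2\pi}\theta_\be\wedge\ov\theta_\be$. The Maurer--Cartan equation gives
\[
\om_\la=\sum_{\be>0}\pair{\la}{\be^\vee}\,\Om_\be.
\]
If $N=\dim X$, Weyl's dimension formula shows that $\int_X\om_\rho^N=N!$. Therefore the form
\[
\mu=\bigwedge_{\be>0}\pair{\rho}{\be^\vee}\,\Om_\be\in\A
\]
has total mass one.

\subsection{Heights of cycles}
Let $\wh\CH(\X)$ be the arithmetic Chow ring \cite{GS1}, with its maps $a(\eta)=(0,\eta)$ and $\om(Z,g)=dd^cg+\delta_Z$. Recall that $x\cdot a(\eta)=a(\om(x)\wedge\eta)$. Let $Y\subset\X$ be an integral closed subscheme, flat of relative dimension $d$, and let $g$ be any Green current for $Y$. For $x\in\wh\CH^{d+1}(\X)$, the number
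\begin{equation}
\label{pairing}
(x\,|\,Y)=\wh\deg\bigl(x\cdot(Y,g)\bigr)-\frac12\int_X g\wedge\om(x)
\end{equation}
is independent of $g$. This pairing is defined on any regular projective arithmetic variety and obeys the projection formula \cite[\S 2.3]{BoGS}. It satisfies
\begin{gather}
2\,(a(\eta)\,|\,Y)=\int_{Y(\C)}\eta, \label{aform}\\
2\,(x\,\wh c_1(\ov L)\,|\,Y)=2\,(x\,|\dv\xi)-\int_{Y(\C)}\log\|\xi\|^2\,\om(x) \label{cut}
\end{gather}
for any nonzero rational section $\xi$ of $L|_Y$.

By an \emph{arithmetic Chern number} of $Y$ we mean a number $(x\,|\,Y)$, where $x$ is a monomial in the arithmetic Chern classes \cite{GS2} of normalized bundles. An example is the height $H_\la(Y)=(\wh\la^{\,d+1}\,|\,Y)$.

\section{Divided differences of invariant forms}
\label{ops}

\subsection{The operators $D_\al$ and $D'_\al$}
For a simple root $\al$, consider
\[
Z_\al=X\times_{G/P_\al}X=\{(kT_c,kuT_c)\ |\ k\in K,\ u\in\SU(2)\},
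\]
with its projections $q_1,q_2$ to $X$. The function $t=|u_{21}|^2$ is well defined on $Z_\al$ and symmetric in the two points.

\begin{defn}
For an integrable function $f$ on $[0,1]$ and an invariant form $\eta$, let
\[
D_\al[f]\,\eta=q_{1*}\bigl(f(t)\,q_2^*\eta\bigr).
\]
We set $D_\al=D_\al[1]=\pi_\al^*\pi_{\al*}$ and $D'_\al=D_\al[-\log t]$.
\end{defn}

These operators send invariant $(j,j)$-forms to invariant $(j-1,j-1)$-forms. The symmetry of $t$ implies that
\begin{equation}
\label{adjoint}
\int_X\varphi\wedge D_\al[f]\,\eta=\int_X\eta\wedge D_\al[f]\,\varphi.
\end{equation}

Let $\fm$ be the $\Z$-span of the $e_\be$ with $\be\neq\pm\al$. This is an $\SL_2$-module over $\Z$, whose dual has the basis $\theta_\be,\ov\theta_\be$ for positive $\be\neq\al$. For an invariant form $\eta$, let $\iota_\al\eta\in\bigwedge\fm^*_\C$ be the coefficient of $\Om_\al$ in $\eta$. It has weight zero for $T$. Let $\Pi_\al(t)$ be the endomorphism of the zero weight space of $\bigwedge\fm^*_\C$ obtained by applying $u\in\SU(2)$ and projecting back to that space. On the $\SL_2$-isotypic component of highest weight $2j$, it is multiplication by $P_j(1-2t)$, where $P_j$ is the Legendre polynomial and $t=|u_{21}|^2$.

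\begin{prop}
\label{opprop}
We have
\begin{equation}
\label{opform}
D_\al[f]\,\eta=\int_0^1f(t)\,\Pi_\al(t)\,\iota_\al\eta\;dt.
\end{equation}
The operators $MD_\al$ and $M^2D'_\al$ preserve $\A$. On forms of type $(1,1)$, both $D_\al$ and $D'_\al$ equal $\iota_\al$.
\end{prop}
\begin{proof}
After pullback to $K$, the fibration $q_1$ becomes $K\times\PP^1\to K$. On $K\times\SU(2)$ we have
\[
(ku)^{-1}d(ku)=\mathrm{Ad}(u^{-1})\,k^{-1}dk+u^{-1}du.
\]
Among the forms $q_2^*\theta_\be$ and $q_2^*\ov\theta_\be$, only the two with $\be=\al$ involve $du$. The part of $q_2^*\eta$ of degree two along the fiber is therefore the Fubini--Study form of $\PP^1$, of mass one, multiplied by $u\cdot\iota_\al\eta$. Hence
\[
D_\al[f]\,\eta=\int_{\SU(2)}f(|u_{21}|^2)\;u\cdot\iota_\al\eta\;du.
\]
Averaging over left translations by the diagonal torus projects the integrand to weight zero. Since $|u_{21}|^2$ is uniformly distributed on $[0,1]$, we obtain (\ref{opform}). The last assertion is a special case.

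In the basis of monomials, the entries of $\Pi_\al$ are regular functions on $\SL_2$ over $\Z$, invariant under the diagonal torus on both sides. The ring of such functions is $\Z[u_{12}u_{21}]$, and $u_{12}u_{21}=-t$ on $\SU(2)$. So the entries lie in $\Z[t]$. To bound their degree, let $\gamma^\vee$ be the dominant coroot in the $W$-orbit of $\al^\vee$. The largest weight of $\SL_2$ in $\bigwedge\fm^*$ is
\[
\sum_{\be\neq\pm\al}\max(\pair{\be}{\al^\vee},0)=\pair{2\rho}{\gamma^\vee}-2\leq 2(h-2).
\]
The entries of $\Pi_\al(t)$ thus have degree at most $h-2$. We conclude by observing that $\int_0^1t^j\,dt=1/(j+1)$ and $-\int_0^1t^j\log t\,dt=1/(j+1)^2$.
\end{proof}

Explicitly, if $(\iota_\al\eta)_j$ is the component of $\iota_\al\eta$ of highest weight $2j$, then the classical integrals of Legendre polynomials give
\begin{equation}
\label{spectral}
D_\al\eta=(\iota_\al\eta)_0,\qquad
D'_\al\eta=(\iota_\al\eta)_0+\sum_{j=1}^{h-2}\frac{(\iota_\al\eta)_j}{j(j+1)}.
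\end{equation}

\subsection{Integrals over Schubert varieties}
For each $w\in W$ choose a reduced word $w=s_{\al_1}\cdots s_{\al_d}$. For a weight $\la$, put $m_j=\pair{s_{\al_{j+1}}\cdots s_{\al_d}\la}{\al_j^\vee}$ and
\[
D_w=D_{\al_1}\cdots D_{\al_d},\qquad
D'_{w,\la}=\sum_{j=1}^d m_j\,D_{\al_1}\cdots D_{\al_{j-1}}D'_{\al_j}D_{\al_{j+1}}\cdots D_{\al_d}.
\]
These operators send invariant $(d,d)$-forms to constants.

\begin{prop}
\label{intprop}
Let $\eta$ be an invariant $(d,d)$-form, $\la$ a dominant weight, and $\nu\geq0$ a real number. Then
\begin{equation}
\label{mellin}
\int_{X_w}\|\xi_{w,\la}\|^{2\nu}\,\eta=D_{\al_1}[t^{\nu m_1}]\cdots D_{\al_d}[t^{\nu m_d}]\,\eta.
\end{equation}
Moreover, $\int_{X_w}\eta=D_w\eta$ and $-\int_{X_w}\log\|\xi_{w,\la}\|^2\,\eta=D'_{w,\la}\eta$.
\end{prop}
\begin{proof}
The Bott--Samelson variety consists of the sequences $(z_0,\ldots,z_d)$ in $X$ such that $z_0$ is the base point and $(z_{j-1},z_j)\in Z_{\al_j}$ for all $j$. The map $z_d$ is birational onto $X_w$ \cite{D2}. Set $t_j=t(z_{j-1},z_j)$. Integrating over $z_d,\ldots,z_1$ in turn gives
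\[
\int f_1(t_1)\cdots f_d(t_d)\,z_d^*\eta=D_{\al_1}[f_1]\cdots D_{\al_d}[f_d]\,\eta.
\]
All three assertions therefore follow from the product formula
\begin{equation}
\label{product}
\|\xi_{w,\la}\|^2(z_d)=t_1^{m_1}\cdots t_d^{m_d},
\end{equation}
whose proof we recall. Write $z_j=u_1\cdots u_jT_c$, where $u_j$ lies in the copy of $\SU(2)$ attached to $\al_j$, and let $w'=s_{\al_1}w$. The vector $u_2\cdots u_dv_\la$ lies in the span of $B(\C)v_{w'\la}$, so its weights are all $\geq w'\la$. The vector $v_{w'\la}$ is a highest weight vector, of weight $m_1\geq0$, for the group $\SL_2$ attached to $\al_1$. Hence $u_1^{-1}v_{w\la}$ has weights $w'\la-r\al_1$ with $0\leq r\leq m_1$, and its coefficient on $v_{w'\la}$ has squared modulus $t_1^{m_1}$. Only $r=0$ contributes to the inner product, so
\[
|\pair{u_1\cdots u_dv_\la}{v_{w\la}}|^2=t_1^{m_1}\,|\pair{u_2\cdots u_dv_\la}{v_{w'\la}}|^2.
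\]
Now (\ref{product}) follows by induction on $d$.
\end{proof}

\section{Bott--Chern forms of homogeneous vector bundles}
\label{hvb}

Let $\cC\subset\wh\CH(\X)$ be the sum of $a(\A)$ and the subring generated by the classes $\wh\la$. Since $\A$ is a ring which contains the $\om_\la$ and is stable under $dd^c$, the group $\cC$ is a graded subring of $\wh\CH(\X)$. The next result shows that passing to vector bundles requires no new denominators.

\begin{prop}
\label{bcprop}
The arithmetic Chern classes of every normalized bundle lie in $\cC$.
\end{prop}
\begin{proof}
We use induction on the rank. Let $\varrho$ denote the action of the Lie algebra of $B$ on $\mathsf E$. The pullback of $E$ to $K$ has a unitary frame given by the basis of $\mathsf E$. In this frame the hermitian holomorphic connection has matrix
\[
\vartheta=\varrho(\theta_0)+\sum_{\be>0}\bigl(\theta_\be\,\varrho(e_\be)^t-\ov\theta_\be\,\varrho(e_\be)\bigr).
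\]
Indeed, $\vartheta$ is skew hermitian, and its $(0,1)$-part is correct because a holomorphic section $\phi$ satisfies $e_\be\phi=-\varrho(e_\be)\phi$. The matrices $\varrho(e_\be)$ are integral. So the entries of the curvature matrix $\Theta_E=\frac{i}{2\pi}(d\vartheta+\vartheta\wedge\vartheta)$ are integer combinations of the forms $\frac{i}{2\pi}\theta_\be\wedge\ov\theta_\gamma$.

A basis vector of maximal weight spans a $B$-submodule. We place it first, and obtain an exact sequence $0\to\ov S\to\ov E\to\ov Q\to0$ of normalized bundles, with $S$ of rank one. The lower left block $A$ of $\vartheta$ is a column of integer combinations of the $\theta_\be$. The lower right block of $\Theta_E$ is $\Theta_Q-\frac{i}{2\pi}A\wedge\ov A^t$. By \cite[Thm.\ 4.8]{GS2} and the formula of Bott and Chern \cite[Thm.\ 2]{T1}, applied to a subbundle of rank one,
\[
\wh c(\ov S)\,\wh c(\ov Q)-\wh c(\ov E)=a\Bigl(\int_0^1\frac{\Phi(\tau)-\Phi(0)}{\tau}\,d\tau\Bigr),
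\]
where $\Phi(\tau)=\det(1+\Theta_Q-\tau\frac{i}{2\pi}A\wedge\ov A^t)$.

For a column $A_1$ and a row $A_2$ of odd forms, we have $\Tr((A_1A_2)^j)=-(A_2A_1)^j$, and hence $\det(1+A_1A_2)=(1+A_2A_1)^{-1}$. It follows that
\[
\Phi(\tau)=\frac{c(\ov Q)}{1+\tau\psi},\qquad\text{where}\quad
\psi=-\frac{i}{2\pi}\,\ov A^t\wedge(1+\Theta_Q)^{-1}A\in I.
\]
Consequently
\begin{equation}
\label{whitney}
\wh c(\ov E)=\wh c(\ov S)\,\wh c(\ov Q)+a\bigl(c(\ov Q)\log(1+\psi)\bigr).
\end{equation}
The form $\psi$ is an integer combination of commuting monomials of square zero. Therefore $\psi^j/j!\in I$ for all $j$, and the real form $c(\ov Q)\log(1+\psi)$ lies in $\A$.
\end{proof}

\section{Arithmetic intersection theory on Schubert varieties}
\label{ait}

\subsection{Computing arithmetic Chern numbers}

\begin{thm}
\label{mainthm}
Let $w\in W$ have length $d$.

\smallskip\noindent
{\em (a)} For any weights $\la_0,\ldots,\la_d$, we have
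\[
(\wh\la_0\cdots\wh\la_d\,|\,\X_w)=\frac12\sum_{k=1}^d\ \sum
\Bigl(\prod_{j=k+1}^d\pair{\la_j}{\be_j^\vee}\Bigr)\,
D'_{w_k,\la_k}(\om_{\la_0}\wedge\cdots\wedge\om_{\la_{k-1}}).
\]
The inner sum is over all chains $w_k\lessdot\cdots\lessdot w_d=w$, and $\be_j$ is the positive root with $w_{j-1}=w_js_{\be_j}$.

\smallskip\noindent
{\em (b)} For every $x\in\cC$ of degree $d+1$, the number $2M^d\,(x\,|\,\X_w)$ is an integer. In particular, all arithmetic Chern numbers of $\X_w$ are rational and lie in $\frac12M^{-d}\Z$.
\end{thm}
\begin{proof}
Let $y\in\cC$ have degree $d$, and let $\la$ be dominant. Apply (\ref{cut}) to the section $\xi_{w,\la}$. Using (\ref{chev}) and Proposition \ref{intprop}, we obtain
\begin{equation}
\label{recursion}
2\,(y\,\wh\la\,|\,\X_w)=\sum_{ws_\be\lessdot w}\pair{\la}{\be^\vee}\,2\,(y\,|\,\X_{ws_\be})+D'_{w,\la}\,\om(y).
\end{equation}
Both sides are additive in $\la$, so (\ref{recursion}) holds for all weights. Its right hand side vanishes when $d=0$. Iteration proves (a).

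By Proposition \ref{opprop}, the operator $D'_{w_k,\la}$ maps the $(k,k)$-forms in $\A$ into $M^{-k}\Z$. Indeed, in each summand the factor applied last acts on a $(1,1)$-form and introduces no denominator. Each of the other $k-1$ factors contributes $M$, except that a primed factor contributes $M^2$. This proves (b) for monomials in the $\wh\la$. For $\eta\in\A$, we have $2\,(a(\eta)\,|\,\X_w)=D_w\eta\in M^{-d}\Z$ by (\ref{aform}) and Propositions \ref{opprop} and \ref{intprop}. These two kinds of classes span $\cC$. The final assertion follows from Proposition \ref{bcprop}.
\end{proof}

Part (a), together with (\ref{spectral}) and (\ref{whitney}), reduces the computation of any arithmetic Chern number of $\X_w$ to finite dimensional linear algebra over $\Q$. Every Schubert variety in a partial flag scheme $G/P$ is the birational image of some $\X_w$, so by the projection formula the theorem applies there too. For $G=\mathrm{Spin}_{2n}$, the longest element $w_0$, and line bundles, the rationality statement is \cite[Thm.\ 2]{T6}.

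\begin{example}
Let $G=\SL_3$, $w=s_2s_1$, and $\la=b\varpi_1+c\varpi_2$, where the $\varpi_i$ are the fundamental weights. With the usual labels $ij$ for the positive roots,
\[
\iota_{\al_1}\om_\la^2=b(b+2c)(\Om_{13}+\Om_{23})+b^2(\Om_{13}-\Om_{23}).
\]
The two summands have highest weights $0$ and $2$. By (\ref{spectral}), $D'_{\al_2}D_{\al_1}\om_\la^2=b^2+2bc$ and $D_{\al_2}D'_{\al_1}\om_\la^2=\frac12b^2+2bc$. The two Schubert curves have heights $b^2/2$ and $c^2/2$, so (\ref{recursion}) gives
\[
H_\la(\X_w)=\tfrac54b^3+3b^2c+\tfrac32bc^2.
\]
\end{example}

\subsection{The primes in the denominators}

\begin{thm}
\label{sharp}
The arithmetic Chern numbers of the Schubert varieties in $\X$ generate the ring $\Z[1/(2M)]$. The numbers coming from line bundles already generate it.
\end{thm}
\begin{proof}
One inclusion is Theorem \ref{mainthm}, and the number $1/2$ occurs on a Schubert curve. It remains to find each odd prime $p<h$ in a denominator.

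The flag scheme attached to a connected subdiagram of the Dynkin diagram is a Schubert variety in $\X$, and its normalized line bundles are restrictions of those on $\X$. We may therefore assume that every proper connected subdiagram has Coxeter number at most $p$. The rank $r$ is at least two, since $h>3$. By the classification, unless $G$ has type $\mathrm G_2$, some proper connected subdiagram has Coxeter number at least $h/2$. Hence $h\leq2p$, and this holds for $\mathrm G_2$ as well because $p\geq3$. The list in \S\ref{flags} now shows that $p$ is not a torsion prime.

Let $\la$ be dominant. For positive integers $\nu$, Schur orthogonality and Weyl's formula give
\[
\int_X\|\xi_{w_0,\la}\|^{2\nu}\,\mu=\frac1{\dim V_{\nu\la}}=\prod_{\be>0}\frac{\pair{\rho}{\be^\vee}}{\pair{\rho+\nu\la}{\be^\vee}}.
\]
By (\ref{opform}) and (\ref{mellin}), the integral is a rational function of $\nu$. So it equals the product for all real $\nu\geq0$. Differentiating at $\nu=0$, we find
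\begin{equation}
\label{kappa}
D'_{w_0,\la}\,\mu=\sum_{\be>0}\frac{\pair{\la}{\be^\vee}}{\pair{\rho}{\be^\vee}}.
\end{equation}

The only multiple of $p$ among the denominators in (\ref{kappa}) is $p$ itself. The number $k$ of coroots of height $p$ is the number of exponents which are at least $p$ \cite{Ko}, so $1\leq k\leq r-1$. The support of such a coroot is a connected subdiagram with Coxeter number greater than $p$, hence is the whole diagram. The sum of these $k$ coroots therefore has $r$ positive coefficients on the simple coroots, with total $kp<rp$. One of the coefficients is less than $p$. If $\la$ is the corresponding fundamental weight, then (\ref{kappa}) has $p$-adic valuation $-1$.

Since $p$ is not a torsion prime, there is a monomial $y=\wh\la_1\cdots\wh\la_N$ such that $\om(y)$ is $\mu$ multiplied by an integer prime to $p$. In equation (\ref{recursion}) for $w=w_0$, the last term is then not $p$-integral. So one of the arithmetic Chern numbers in that equation is not $p$-integral.
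\end{proof}

\subsection{Arithmetic Schubert calculus}
Let $\Av$ denote the averaging of currents over $K$. It produces smooth invariant forms. As usual, Green currents are taken modulo the images of $\partial$ and $\ov\partial$. We call a Green current $g$ for a cycle $Z$ \emph{balanced} if $dd^cg+\delta_Z$ is invariant and $\Av g=0$.

Every cycle has a unique balanced Green current. For existence, note that $\Av\delta_Z$ is cohomologous to $\delta_Z$. We can thus solve $dd^cg+\delta_Z=\Av\delta_Z$, and then replace $g$ by $g-\Av g$. For uniqueness, note that any balanced $g$ satisfies this same equation. The difference of two of them is killed by $dd^c$, so it is represented by a form which is harmonic for $\om_\rho$. Such a form is invariant and equals its own average, so its class is zero.

\begin{defn}
The \emph{arithmetic Schubert class} of $w\in W$ is $\wh\sigma_w=(\X_w,g_w)$, where $g_w$ is balanced.
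\end{defn}

This is a variant of the normalization by harmonic forms in \cite[\S 5]{GS1}. On a hermitian symmetric space the two normalizations agree. Set $\wh\partial_\al=\pi_\al^*\pi_{\al*}$, acting on $\wh\CH(\X)$, and let $R=\Z[1/M]$.

\begin{thm}
\label{ring}
{\em (a)} If $x$ has degree $\ell(w)+1$ and $\om(x)$ is invariant, then $\wh\deg(x\,\wh\sigma_w)=(x\,|\,\X_w)$. The class $\wh\partial_\al\wh\sigma_w$ equals $\wh\sigma_{ws_\al}$ if $ws_\al>w$, and is zero otherwise.

\smallskip\noindent
{\em (b)} For every weight $\la$ and reduced word $w=s_{\al_1}\cdots s_{\al_d}$, we have
\[
\wh\la\cdot\wh\sigma_w=\sum_{ws_\be\lessdot w}\pair{\la}{\be^\vee}\,\wh\sigma_{ws_\be}
+a\Bigl(\sum_{j=1}^dm_j\,D_{\al_d}\cdots D'_{\al_j}\cdots D_{\al_1}\mu\Bigr).
\]

\noindent
{\em (c)} In $\wh\CH(\X)\otimes R$, we have
\[
R\,\cC=\bigoplus_{w\in W}R\,\wh\sigma_w\ \oplus\ a(R\A).
\]
In particular, the right hand side is a ring, and every product of arithmetic Schubert classes of total degree $N+1$ has arithmetic degree in $\frac12R$.
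\end{thm}
\begin{proof}
The first assertion of (a) follows from (\ref{pairing}), because $\int g_w\wedge\om(x)=\int\Av g_w\wedge\om(x)=0$. The second holds for the underlying cycles. Since $\pi_\al$ is smooth and $K$-equivariant, $\pi_\al^*\pi_{\al*}$ preserves balanced currents, and (a) follows.

In (b) we may assume that $\la$ is dominant. The product $\wh\la\cdot\wh\sigma_w$ is represented by the cycle (\ref{chev}) with the Green current
\[
g=-\log\|\xi_{w,\la}\|^2\,\delta_{X_w}+\om_\la\wedge g_w.
\]
The current $g-\Av g$ is balanced, so we need only identify $\Av g$. The second summand of $g$ has average zero. By Proposition \ref{intprop}, the average of the first pairs with an invariant form $\varphi$ to give $D'_{w,\la}\varphi=\int_X\mu\wedge D'_{w,\la}\varphi$. The wedge pairing on invariant forms is nondegenerate, so (\ref{adjoint}) yields the stated formula.

The sum in (c) is direct because the $[\X_w]$ are a basis of $\CH(\X)$. It contains $\wh\sigma_{w_0}=1$. By (b) and Proposition \ref{opprop}, it is stable under multiplication by each $\wh\la$. It therefore contains $R\,\cC$. Conversely, the torsion primes are invertible in $R$, so some $R$-polynomial $x$ in the classes $\wh\la$ has image $[\X_w]$ in $\CH(\X)\otimes R$. By the inclusion just proved, $x-\wh\sigma_w\in a(R\A)$. Hence $\wh\sigma_w\in R\,\cC$. The claim about degrees is Theorem \ref{mainthm} for $w_0$.
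\end{proof}

The last step applies in particular to the orthogonal Schubert polynomials of \cite{T6}, evaluated on arithmetic Chern classes. Each of them differs from the arithmetic Schubert class with the same image in the Chow ring by an element of $a(R\A)$.

\section{Limits of the rationality theorem}
\label{limits}

In this section $G=\SL_n$, so that $h=n$. Since $\SL_n/B$ is a Schubert variety in $\SO_{2n}/B$, our examples also occur in the orthogonal flag varieties. Let $E_\bullet$ be the tautological flag and $F_\bullet$ the coordinate flag, and set
\[
\wh x_j=-\wh c_1(\ov{E_j/E_{j-1}}),\qquad \wh y_j=-\wh x_{n+1-j}.
\]
We omit the hat to denote the associated form. If $k_1,\ldots,k_n$ are the columns of $k\in\SU(n)$, then $\theta_{ij}=\pair{dk_i}{k_j}$ for $i<j$. By (\ref{whitney}),
\begin{equation}
\label{ctwo}
\wh c_2(\ov{E_l/E_r})=\sum_{r<i<j\leq l}\bigl(\wh x_i\wh x_j+a(\Om_{ij})\bigr).
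\end{equation}
We write $\EE$ for integration against a probability measure, and $\cH_j=1+\frac12+\cdots+\frac1j$, with $\cH_0=0$. If $z$ is uniformly distributed on the unit sphere of $\C^r$, then Dirichlet's integral gives
\begin{equation}
\label{dirichlet}
\EE\prod_i|z_i|^{2l_i}=\frac{(r-1)!\,\prod_i l_i!}{(r-1+l)!},\qquad l=\sum_il_i.
\end{equation}
Differentiation in $l_r$ shows that inserting a factor $\log|z_r|^2$ multiplies (\ref{dirichlet}) by $\cH_{l_r}-\cH_{r-1+l}$.

\subsection{Prime powers}

\begin{example}
\label{linear}
Let $2\leq q<n$, and let $Y$ be the Schubert variety defined by $E_j\subset F_{j+q-1}$ for $j\leq n-q$. Put $r_j=\min(q,n-j+1)$. By (\ref{ctwo}) and inclusion-exclusion, $a(\Om_{1n})$ is an integer polynomial in arithmetic Chern classes of tautological bundles. We claim that
\[
2\,\bigl(a(\Om_{1n})\,\wh x_1^{\,q-2}\,\wh x_2^{\,r_2-1}\cdots\wh x_{n-1}^{\,r_{n-1}-1}\,\big|\,Y\bigr)
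=\prod_{j=2}^{n-1}\Bigl(1-\frac1{r_j}\Bigr)=\frac{(q-1)^{n-q-1}}{q^{\,n-q}}.
\]
The variety $Y$ is a tower of projective bundles. On it, $\prod_jx_j^{r_j-1}$ is the probability measure in which each $k_j$, in turn, is uniform on the unit sphere of the $r_j$-dimensional space $F_{j+r_j-1}\cap E_{j-1}^\perp$. Moreover,
\[
\Om_{1n}\wedge x_1^{q-2}=\frac{|k_n'|^2}{q-1}\,x_1^{q-1},
\]
where $k_n'$ is the projection of $k_n$ to $F_q\cap E_1^\perp$. Take a unit vector in the latter space, and project it successively to $E_2^\perp,\ldots,E_{n-1}^\perp=\C k_n$. The projection to $E_j^\perp$ multiplies its expected squared length by $1-1/r_j$. Summing over an orthonormal basis proves the claim.

For $q=2$ we find the denominator $2^{d-1}$ on a Schubert variety of relative dimension $d=n-1$. Hence no fixed power of $M$ can replace $M^d$ in Theorem \ref{mainthm}.
\end{example}

The bounds of \cite{KK} concern only heights with respect to line bundles. They fail for Schubert varieties even in that setting.

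\begin{thm}
\label{psquare}
Let $p\geq5$ be a prime, let $n=p+3$, and let $w\in S_n$ be the transposition of $1$ and $n$. There is an ample line bundle $L_\la$ on $\SL_n/B$ such that
\[
H_\la(\X_w)\in-\frac{48}{p^2}+\frac1p\,\Z_{(p)}.
\]
\end{thm}
\begin{proof}
We write $\equiv$ for congruence modulo $p^{-1}\Z_{(p)}$. Note that $\ell(w)=2p+3$, and that $1/j\equiv0$ for $1\leq j\leq2p+4$. We will prove the congruence for
\[
\wh\la=2\wh x_1+\wh x_2+\wh y_2+2\wh y_1.
\]
By Theorem \ref{mainthm}, the height is a polynomial in $\la$ with rational coefficients. The congruence will therefore also hold for the ample weight $\la+p^j\rho$ when $j$ is large.

\smallskip\noindent
\emph{Step 1: two divided differences.}
Set $\Om=\Om_{12}$ and $\Om'=\Om_{n-1,n}$. By (\ref{ctwo}), the arithmetic Chern classes of $\ov E_2^*$ and $\ov{E_n/E_{n-2}}$ are
\[
\wh b_1=\wh x_1+\wh x_2,\quad \wh b_2=\wh x_1\wh x_2+a(\Om),\qquad
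\wh b'_1=\wh y_1+\wh y_2,\quad \wh b'_2=\wh y_1\wh y_2+a(\Om').
\]
Let $\al$ be the first simple root. Let $f$ be a polynomial in $x_1,x_2$ whose coefficients are integer polynomials in arithmetic Chern classes of tautological bundles on $G/P_\al$. Write $f=f_0+x_1\partial f$, where $\partial$ is the usual divided difference. Both $f_0$ and $\partial f$ are symmetric, and we view them as polynomials in $x_1+x_2$ and $x_1x_2$. Then
\[
f(\wh x_1,\wh x_2)=f_0(\wh b_1,\wh b_2)+\wh x_1\,\partial f(\wh b_1,\wh b_2)+a\Bigl(\sum_j\Om\wedge x_1^j\wedge\phi_j\Bigr),
\]
where the $\phi_j$ are integer polynomials in Chern forms pulled back from $G/P_\al$.

The operator $\wh\partial_\al$ is linear over $\wh\CH(G/P_\al)$, with $\wh\partial_\al1=0$ and $\wh\partial_\al\wh x_1=1$. The form $x_1-\Om$ is the first diagonal entry of the curvature matrix $\Theta$ of $\ov E_2^*$. Averaging its $j$-th power over $\SU(2)$, as in Proposition \ref{opprop}, gives
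\[
D_\al(\Om\wedge x_1^j)=\frac{\Tr\mathrm{Sym}^j\Theta}{j+1}.
\]
The numerator is an integer polynomial in the Chern forms $b_1,b_2$. Thus $\wh\partial_\al f(\wh x_1,\wh x_2)$ differs from $\partial f(\wh b_1,\wh b_2)$ by a sum of classes $a(\phi/(j+1))$, where $\phi$ is closed with integral periods and $j+1$ is less than the total degree of $f$.

The same argument applies to the last simple root, with the divided difference $\partial'$ in $y_1,y_2$. Let $v=ws_1s_{n-1}$, which has length $2p+1$. By Theorem \ref{ring}(a) and the projection formula, the operators $\wh\partial_\al$ for these two roots transfer our computation from $\X_w$ to $\X_v$. We obtain
\[
2H_\la(\X_w)\equiv2\,\bigl(Q(\wh b_1,\wh b_2,\wh b'_1,\wh b'_2)\,\big|\,\X_v\bigr),
\]
where $Q=\partial\partial'(2x_1+x_2+y_2+2y_1)^{2p+4}$, written in the elementary symmetric functions of the two pairs of variables.

\smallskip\noindent
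\emph{Step 2: the geometry of $\X_v$.}
The variety $\X_v$ maps birationally onto the scheme $Y$ of partial flags $E_1\subset E_2\subset E_{n-2}\subset E_{n-1}$ with $E_1\subset F_2$ and $F_{n-2}\subset E_{n-1}$. We may compute on $Y$. The pair $(E_1,E_{n-1})$ varies in $S=\PP^1\times\PP^1$. On $S$, the bundle $\ov U=\ov{E_{n-1}/E_1}$ has rank $m=p+1$. It is an orthogonal sum of line bundles $\ov U_1,\ldots,\ov U_m$, with arithmetic first Chern classes $\wh x_1,0,\ldots,0,-\wh y_1$.

Let $\cP\to S$ be the bundle of pairs consisting of a line and a hyperplane in $U$. On complex points, let $z$ be a unit vector in the line and $z'$ a unit normal to the hyperplane. The classes $\wh x_2$ and $\wh y_2$ extend to $\cP$ as the classes of the two bundles $\ov{\mathcal O}(1)$. The subscheme $Y\subset\cP$ is the divisor of a section of $\mathcal O(1,1)$ with norm $|\pair{z}{z'}|$. The connection on $\ov U$ splits the tangent bundles of $\cP(\C)$ and $Y(\C)$. If $\om,\om'$ are the vertical Fubini--Study forms, then
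\begin{equation}
\label{split}
x_2=\om-\sum_i|z_i|^2c_1(\ov U_i),\qquad y_2=\om'+\sum_i|z'_i|^2c_1(\ov U_i).
\end{equation}
On $Y$, the differential $dk_1$ lies in $U_1$ modulo $k_1$, and $dk_n$ lies in $U_m$ modulo $k_n$. Hence
\[
\Om=|z_1|^2\,x_1,\qquad \Om'=|z'_m|^2\,y_1.
\]
The forms $x_1$ and $y_1$ have square zero, so $a(\Om)^2=a(\Om')^2=0$ on $Y$. Taylor expansion in $b_2$ and $b_2'$ now gives
\begin{equation}
\label{three}
2H_\la(\X_w)\equiv2\,(\wh Q\,|\,Y)
+\int_{Y(\C)}\Bigl(\Om\,\frac{\partial Q}{\partial b_2}+\Om'\,\frac{\partial Q}{\partial b'_2}\Bigr)
+\int_{Y(\C)}\Om\wedge dd^c\Om'\,\frac{\partial^2Q}{\partial b_2\,\partial b'_2}.
\end{equation}
Here $\wh Q$ is an integer polynomial in $\wh x_1,\wh x_2,\wh y_1,\wh y_2$, and the derivatives are evaluated at $(x_1+x_2,\,x_1x_2,\,y_1+y_2,\,y_1y_2)$.

\smallskip\noindent
\emph{Step 3: the first two terms of {\em (\ref{three})} are congruent to zero.}
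We first consider monomials in $\wh x_1,\wh x_2,\wh y_1,\wh y_2$ on the subschemes $\cP_{r,r'}\subset\cP$, defined by $z_i=0$ for $i>r$ and $z'_i=0$ for $i>r'$. By (\ref{dirichlet}) and (\ref{split}), the fiber integral of $x_2^{r-1+l}$ over the lines in $U_1\oplus\cdots\oplus U_r$ is
\[
\sum_{l_1+\cdots+l_r=l}\ \prod_i\bigl(-c_1(\ov U_i)\bigr)^{l_i}.
\]
Inserting $\log|z_r|^2$ multiplies each summand by $\cH_{l_r}-\cH_{r-1+l}\equiv0$; only $l\leq2$ contributes. The analogous statements hold for $y_2$. The coordinate $z_r$ is a section of $\mathcal O(1)\otimes U_r$ with divisor $\cP_{r-1,r'}$, which is empty if $r=1$. So for a monomial $x$, equation (\ref{cut}) gives
\[
(x\,\wh x_2\,|\,\cP_{r,r'})\equiv(x\,|\,\cP_{r-1,r'})-(x\,\wh c_1(\ov U_r)\,|\,\cP_{r,r'}).
\]
In this way we remove all factors $\wh x_2$, and likewise all factors $\wh y_2$. The remaining numbers either vanish by the projection formula or are computed on $S$, where they lie in $\frac12\Z$. Thus every monomial on $\cP$ gives a number congruent to zero.

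To pass from $\cP$ to $Y$ we use (\ref{cut}) again. By (\ref{split}), the integral which appears is an integer combination of numbers $\EE(g\log|\pair{z}{z'}|^2)$. Here $z,z'$ are independent and uniform, and $g$ is a product of at most two of the functions $|z_i|^2$, $|z'_j|^2$. For fixed $z$, formula (\ref{dirichlet}) and unitary invariance give
\[
\EE\log|\pair{z}{z'}|^2=-\cH_{m-1},\qquad
\EE\bigl(|z'_j|^2\log|\pair{z}{z'}|^2\bigr)=\frac{|z_j|^2-\cH_m}{m}.
\]
The moments of the $|z_i|^2$ of order at most two have denominator dividing $m(m+1)$, which is prime to $p$. Using also the symmetry between $z$ and $z'$, we conclude that $(\wh Q\,|\,Y)\equiv0$.

Let $Y_0$ be a fiber of $Y(\C)\to S(\C)$. On $Y_0$, each monomial of top degree in $\om,\om'$ is either zero or the invariant probability measure. The second term of (\ref{three}) is therefore an integer combination of numbers $\EE g$, with $g$ as above and $(z,z')$ now a uniform orthonormal pair. For fixed $z$, the mean of $|z'_j|^2$ is $(1-|z_j|^2)/(m-1)$. Hence $\EE g\equiv0$. We record the special case
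\[
\EE(|z_1|^2|z'_m|^2)=\frac1{m^2-1}.
\]

\smallskip\noindent
\emph{Step 4: the last term.}
We have $\Om\wedge dd^c\Om'=x_1y_1\,|z_1|^2\,dd^c|z'_m|^2$. So we may set $x_1=y_1=0$ in the derivative of $Q$, and we need the numbers
\[
\gamma_{ij}=\int_{Y_0}|z_1|^2\,dd^c|z'_m|^2\wedge\om^i\wedge(\om')^j,\qquad i+j=2m-4.
\]
If $j\geq m-1$, then $dd^c|z'_m|^2\wedge(\om')^j=0$ for reasons of dimension. If $i\geq m-1$, we reach the same conclusion after moving $dd^c$ to $|z_1|^2$. This leaves $i=j=m-2=p-1$. The function $|z'_m|^2-1/m$ is a first eigenfunction of the Laplacian on $\PP^{m-1}$, and
\[
dd^c|z'_m|^2\wedge(\om')^{m-2}=\frac{1-m|z'_m|^2}{m-1}\,(\om')^{m-1}.
\]
Therefore
\[
\gamma_{p-1,p-1}=\frac1{m-1}\Bigl(\frac1m-\frac m{m^2-1}\Bigr)=-\frac1{p^2(p+1)(p+2)}.
\]

The last term of (\ref{three}) is thus $\binom{2p+4}{p+2}c^2\,\gamma_{p-1,p-1}$, where $c$ is the coefficient of $b_1^{p-1}b_2$ in $\partial(2x_1+x_2)^{p+2}$. Substituting $(x_1,x_2)=(\tau,1-\tau)$, we find
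\[
c=\frac{d}{d\tau}\Big|_{\tau=0}\frac{(2-\tau)^{p+2}-(1+\tau)^{p+2}}{1-2\tau}
=2(2^{p+2}-1)-(p+2)(2^{p+1}+1).
\]
Modulo $p$, the integer $c$ equals $4$, and the binomial coefficient equals $\binom21\binom42=12$ by Lucas' theorem. We conclude that $2H_\la(\X_w)\equiv-96/p^2$.
\end{proof}

\subsection{Richardson varieties}
Let $n=4$, so that $\X=\SL_4/B=\SO_6/B$, and let $w=s_2s_1s_3s_2$. The Schubert variety $\X_w$ is defined by $E_1\subset F_3$ and $F_1\subset E_3$. Let $\xi$ be the Pl\"ucker coordinate of $E_2$ indexed by $\{1,2\}$. It defines an opposite Schubert divisor, which meets $\X_w$ in a Richardson variety $\mathfrak R$ of relative dimension three. This intersection is reduced and irreducible over $\Q$ \cite{R}, and $\xi$ is a unit at the base point. Hence $\mathfrak R=\dv(\xi|_{\X_w})$.

\begin{thm}
\label{zeta}
We have $(\wh\varpi_1^2\,\wh\varpi_2\,\wh\varpi_3\,|\,\mathfrak R)\in2\zeta(3)+\Q$. Consequently $H_\la(\mathfrak R)$ is irrational for some ample $L_\la$.
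\end{thm}
\begin{proof}
By (\ref{cut}) and Theorem \ref{mainthm}, the number in question differs by a rational number from $\frac12\EE\log\|\xi\|^2$, where the measure is $\om_{\varpi_1}^2\om_{\varpi_3}\om_{\varpi_2}$ on $X_w$. This is the probability measure obtained by choosing unit vectors uniformly, in the following order:
\[
k_1=(z_1,z_2,z_3,0)\in F_3,\qquad k_4\in(F_1+\C k_1)^\perp,\qquad k_2\in\{k_1,k_4\}^\perp.
\]
Put $t=|z_1|^2$ and $\tau=|z_3|^2/(1-t)$, and let $t'$ be the squared modulus of the last coordinate of $k_4$. These variables are independent. The variable $t$ has density $2(1-t)$, while $\tau$ and $t'$ are uniform on $[0,1]$. The first coordinate of $k_4$ is zero, and the second has squared modulus $\tau(1-t')$.

We have $\|\xi\|=|\pair{k_2}{f}|$, where $f=(-\ov z_2,\ov z_1,0,0)$ is orthogonal to $k_1$. The projection of $f$ to $\{k_1,k_4\}^\perp$ has squared length
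\[
t+(1-t)(1-\tau)-t\tau(1-t')=1-\tau+\tau tt'.
\]
Let $s=tt'$, which has density $2(s-1-\log s)$. Integrating first over $k_2$ and then over $\tau$, we obtain
\begin{align*}
\EE\log\|\xi\|^2&=-1+\EE\log(1-\tau+\tau s)=-2-\EE\,\frac{s\log s}{1-s}\\
&=-2+2\int_0^1s\log s\,ds+2\int_0^1\frac{s\log^2s}{1-s}\,ds=4\zeta(3)-\frac{13}2.
\end{align*}
This proves the first assertion. The number $\zeta(3)$ is irrational \cite{Ap}. By polarization, every arithmetic Chern number of line bundles on $\mathfrak R$ is a rational combination of heights $H_\la(\mathfrak R)$ with $L_\la$ ample. So one of these heights is irrational.
\end{proof}

\end{document}
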